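\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\stmt}[2]{\medskip\noindent{\bf #1}\ {\em #2}\medskip}

\begin{document}

\begin{center}
{\bf STRING WEBS AND THE EXISTENCE OF\\ SUPERSYMMETRIC BOUND STATES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Near marginal stability, a supersymmetric particle of an ${\cal N}=2$ gauge
theory has two low energy descriptions: a field configuration with widely
separated charge centers, and a string web on the Coulomb branch. We prove,
for any rank and any number of centers, that at a generic vacuum the equations
for the centers have a solution if and only if a web exists, provided that
scaling sets of centers may be counted as single centers. This is the
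existence statement of the split attractor flow conjecture for nearly aligned
central charges. When there are no scaling sets, we also show that the webs
determine the largest angular momentum of a solution, and that every connected
component of the space of solutions contains a collinear one. The proofs rest
on an analog of Earnshaw's theorem.
\end{abstract}

\noindent
The BPS spectrum of a four dimensional ${\cal N}=2$ gauge theory jumps at
curves of marginal stability (CMS) on the Coulomb branch. Argyres and Narayan
\cite{an} showed that the jump can be seen in the abelian low energy theory.
They found a configuration with two charge centers which exists on one side of
the CMS, grows without bound as the CMS is approached, and in that limit
projects to a string web on the Coulomb branch. They proposed that webs
describe the spectrum in general. Denef \cite{denef} had given the
corresponding criterion in supergravity, where webs are called attractor flow
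trees, and it became the split attractor flow conjecture \cite{dm}. For two
centers the criterion comes down to one sign. For $N$ centers, a web is a
positive solution of linear equations, while a field configuration requires
$N$ points in space obeying $N-1$ nonlinear equations. It is not evident that
the two problems are solvable at the same vacua.

We prove that they are, for arbitrary charges and arbitrary $N$. The only
qualification concerns scaling sets, which include all sets of centers that
can collapse to a point. If there are none, a solution exists at a generic
vacuum exactly when a web does. In general the same is true once scaling sets
may be merged into single centers. For almost all values of the Dirac pairings
we remove the merging on the side of the solutions, and identify exactly which
sets may serve as ends of the web. When there are no scaling sets we also
compute the largest angular momentum of a solution from the webs.

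The natural strategy, due to Denef, is to move the vacuum along the web and
take the solution apart one junction at a time. What has been missing is a
reason why the solution survives the trip. A family of real solutions of
nonlinear equations can ordinarily shrink to a point and disappear, with no
center going to infinity. We show that here this never happens. The reason is
that $1/r$ is harmonic, so that the potential for the centers has no local
minimum of positive energy.

Several earlier results lead up to ours. The solution spaces for three centers
and for halos were described in \cite{deboer}. The original form of the
conjecture matched trees one to one with components of the solution space;
this fails \cite{adjm}, but the failure does not affect the existence
statement. The closest general results concern the index. It localizes on
collinear solutions \cite{mps}, and it obeys a flow tree formula, proposed in
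\cite{ap} and proved for quivers in \cite{ab}. For quivers without oriented
loops the existence statement can be extracted from these formulas. With
loops, an index does not exclude solutions whose contributions cancel, or
components with no collinear member. Necessary conditions for solutions at two
special vacua, the scaling point and the attractor point, were proved in
\cite{dp}. Finally, the cancellation we use is of the same kind as the
vanishing trace of the sgoldstino masses which obstructs metastable vacua in
rigid ${\cal N}=2$ theories \cite{js}. We do not know of an earlier use of it
in this problem.

\section{BPS states and webs near CMS}

Let $I$ be a set of $N$ centers with charges $\gamma_i$, positions
$x_i\in\R^3$ and Dirac pairings $\ka_{ij}=\langle\gamma_i,\gamma_j\rangle$.
Let $\alpha$ be the phase of the total central charge in the vacuum. The BPS
equations make the functions $h_\gamma={\rm Im}(e^{-i\alpha}Z_\gamma)$
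harmonic \cite{denef,ly}. In a suitable normalization,
\be\label{harm}
h_\gamma(x)=h_\gamma(\infty)-\sum_j
\frac{\langle\gamma,\gamma_j\rangle}{|x-x_j|}.
\ee
At the $i$th core the scalars must reach the locus $Z_{\gamma_i}=0$. The
function $h_{\gamma_i}$ has no pole at $x_i$, and setting it to zero there
gives Denef's equations
\be\label{den}
\Phi_i(x)\equiv\sum_{j\ne i}\frac{\ka_{ij}}{r_{ij}}=c_i ,
\qquad r_{ij}=|x_i-x_j|,\quad c_i=h_{\gamma_i}(\infty).
\ee
The vacuum enters through the point $c$ of $V=\{c\in\R^I:\sum c_i=0\}$. The
example of \cite{an} has $N=2$, $\ka_{12}=1$ and $c_1=-X_0$.

A strand of a web is the image of a one center solution. On a strand carrying
the total charge of a subset $S\subset I$, the coordinate $h_{\gamma_i}$,
$i\in S$, decreases by $\tau_Sk^S_i$. Here $\tau_S$ is the change in $1/r$
along the strand, and $k^S\in V$ is defined by
\[
k^S_i=\sum_{j\in S}\ka_{ij}\quad(i\in S),\qquad k^S_i=0\quad(i\notin S).
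\]
We write $k=k^I$. Since $h_{\gamma_i}$ must vanish at the $i$th end, a
{\em web} at $c$ is a representation
\be\label{web}
c=\sum_{S\in{\cal T}}\tau_S\,k^S,\qquad \tau_S\ge0,
\ee
where any two sets in the family ${\cal T}$ are nested or disjoint. Summing
over $S$ shows that the central charge on each strand has phase $\alpha$,
which is the balance of tensions. Equation (\ref{web}) is the discrete
attractor flow of \cite{ap}.

Both descriptions apply near a smooth point of the Coulomb branch at which the
$N$ constituents exist and their central charges are aligned. As $c$ is scaled
to zero the separations grow like $1/|c|$, so the cores become pointlike, and
the junctions of the web approach that point. This is our only physical input.
Everything below is an exact statement about (\ref{den}) and (\ref{web}), with
$\ka$ any real antisymmetric matrix.

We need some terminology. Two centers are {\em joined} if $\ka_{ij}\ne0$; this
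defines a graph. Let $\Omega\subset V\otimes\R^3$ be the set of configurations
in which joined centers are distinct, and $M(c)\subset\Omega$ the set of
solutions. A solution is {\em regular} if $d\Phi$ maps onto $V$ there. By
Sard's theorem all solutions are regular for almost all $c$. A single center
has a trivial regular solution and a trivial web. Put
\[
c(S)=\sum_{i\in S}c_i,\qquad \ka(L,R)=\sum_{i\in L,\,j\in R}\ka_{ij},
\]
so that $k(S)=\ka(S,I\setminus S)$. The possible CMS are the {\em walls}
$c(S)=0$, $\emptyset\ne S\ne I$. They cut $V$ into {\em chambers}.

Call $c$ {\em generic} if it lies on no wall and in no proper subspace spanned
by vectors $k^S$. A web at such a point uses $N-1$ independent vectors $k^S$
with $\tau_S>0$. It is therefore a binary tree, and the set of trees which
occur is unchanged when $c$ moves slightly. At each junction $S=L\sqcup R$ we
have $\ka(L,R)\ne0$. Otherwise the $|S|-1$ vectors belonging to $S$ and its
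subsets would lie in $V_L\oplus V_R$, of dimension $|S|-2$.

To {\em merge} a set $B$ is to replace it by one center of charge
$\sum_{i\in B}\gamma_i$ and parameter $c(B)$. We still speak of solutions and
webs of the merged system ``at $c$.'' Merging takes $k$ to the vector $k$ of
the merged system, and the walls of the merged system are among the original
walls. A connected set $B$ with $|B|\ge2$ is a {\em scaling set} if the sums
\be\label{scal}
\sum_{j\in B}\frac{\ka_{ij}}{d_{ij}},\qquad i\in B,
\ee
can all be made arbitrarily small by a choice of distances $d_{ij}\le1$ which
obey the triangle inequality and are positive for joined pairs. A connected
set with a solution at $c=0$ is a scaling set, but we do not require the
distances to be realized in $\R^3$. A {\em reduction} of the system is the
result of merging scaling sets repeatedly, possibly zero times.

There are no scaling sets if the quiver, with an arrow $i\to j$ when
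$\ka_{ij}>0$, has no oriented loop, since (\ref{scal}) is then bounded below
at a source of $B$. But any number of loops is allowed. Multiplying
(\ref{scal}) by $d_{ip}$ and summing over $i$ gives
$\sum_{i<j}\ka_{ij}(d_{ip}-d_{jp})/d_{ij}$. So in a scaling set no
$|\ka_{pq}|$ exceeds the sum of the others, which is one of the inequalities
of \cite{dp}. Thus there are no scaling sets, on any quiver, if the nonzero
$|\ka_{ij}|$ can be listed so that each exceeds the sum of its predecessors.

Finally, call a connected set $B$ {\em self-bound} if, taken by itself, it has
a solution at its attractor point $-k^B$. Single centers are self-bound. The
angular momentum of a solution is \cite{denef}
\[
J=\frac12\sum_{i<j}\ka_{ij}\,\frac{x_i-x_j}{r_{ij}} .
\]
Our results are the following.

\stmt{(A)}{Let $\ka$ be arbitrary. If there is a solution at $c$, then some
reduction has a web at $c$. If there is a web at a generic $c$, then some
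reduction has a solution at $c$. In particular, suppose there are no scaling
sets. Then at generic $c$ a solution exists if and only if a web does, and off
the walls the existence of a solution depends only on the chamber.}

\stmt{(B)}{Fix any graph. For almost all pairings on its edges, and then for
almost all $c$, a solution exists if and only if $I$ can be partitioned into
self-bound sets so that the merged system has a web at $c$.}

\stmt{(C)}{Suppose there are no scaling sets and $c$ is generic. On each
connected component of $M(c)$, the maximum of $|J|$ is attained at a collinear
solution. Moreover
\be\label{jmax}
\max_{M(c)}|J|=\max_{\rm webs}\ \frac12\sum_{\rm junctions}|\ka(L,R)| .
\ee}

The last clause of (A) covers repeated charges, for which the physical values
of $c$ may be off the walls without being generic.

\section{A minimum principle}

Consider the potential $U=|\Phi-c|^2$, whose zeros are the solutions. The map
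$\Phi$ has two special properties. First, for each spatial direction $a$ the
matrix $A^a_{ij}=\partial\Phi_i/\partial x^a_j$ is symmetric, because for
$i\ne j$
\[
A^a_{ij}=\ka_{ij}\,(x^a_i-x^a_j)/r_{ij}^3 .
\]
Second, fix $\lambda\in V$ and displace the centers by
$x_i\to x_i+\lambda_iw$, $w\in\R^3$. Each term of $\Phi$ is then a Coulomb
potential in $w$ or a constant, so $\Delta_w\Phi=0$. Now choose $\lambda$ to
be the value of $\Phi-c$ at the starting configuration. At $w=0$ we have
$\partial\Phi/\partial w^a=A^a\lambda$, and by symmetry
$\nabla^aU=2A^a\lambda$. Therefore
\be\label{key}
\Delta_wU=2\sum_a|A^a\lambda|^2=\tfrac12|\nabla U|^2 .
\ee

Let $D\subset\Omega$ be compact. Suppose that $U_0=\min_DU$ is positive and is
not attained on $\partial D$. For small $\ep>0$ the function $U-\ep|x|^2$ then
has its minimum over $D$ at an interior point. There $\nabla U=2\ep x$, and
the second derivative test with (\ref{key}) gives
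\[
0\le\Delta_w\left(U-\ep|x|^2\right)=2\ep^2|x|^2-6\ep|\lambda|^2
\le2\ep^2\max_D|x|^2-6\ep U_0 .
\]
This is false for small $\ep$. So {\em on any compact set, the minimum of $U$
is either zero or attained on the boundary.} We use this in the following
form.

\stmt{Persistence.}{If a compact set $D\subset\Omega$ contains a solution at
$c$ and $\partial D$ contains none, then $D$ contains a solution at every $c'$
near $c$. In particular, if $M(c)$ is nonempty and compact, then $M(c')$ is
nonempty for all $c'$ near $c$.}

Indeed, take $|c'-c|$ less than half the distance from $c$ to
$\Phi(\partial D)$. Then $|\Phi-c'|$ is smaller at the given solution than
anywhere on $\partial D$, so its minimum is zero. No regularity of the
solution is needed.

Solutions can therefore be lost only by leaving every compact subset of
$\Omega$. To see how this happens, take solutions $x^{(n)}$ at points
$c^{(n)}\to c$, and pass to a subsequence on which each $r_{ij}$ converges in
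$[0,\infty]$. Divide the centers into {\em groups} by the relation
$\lim r_{ij}<\infty$. After translating each group and passing to a further
subsequence, the positions converge. Divide each class of the relation
$\lim r_{ij}=0$ into the connected components of its graph, and call these
{\em blocks}.

\stmt{Limits.}{Each block with more than one center is a scaling set. Each
group $G$ has $c(G)=0$, and after its blocks are merged it has a solution at
$c$.}

Let $i$ lie in a block $B$. The centers outside $B$ which are joined to $i$
stay away from it, so $\sum_{j\in B}\ka_{ij}/r_{ij}$ is bounded. With
$d_{ij}=r_{ij}/{\rm diam}\,B$, the sums (\ref{scal}) then tend to zero. Next
sum (\ref{den}) over $B$. The terms within $B$ cancel, those involving other
groups tend to zero, and the rest converge to the merged equation. Distinct
blocks with the same limiting position are not joined, so the limit is an
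allowed configuration. Summing over the blocks of $G$ gives $c(G)=0$. This
proves the statement. Note that if there is one group and all blocks are
single centers, the sequence converges in $\Omega$.

Let $E$ be the set of points off the walls at which some reduction has a
solution. There are finitely many reductions, and off the walls a limit has
only one group. So $E$ is closed in the complement of the walls. At a point of
$E$, choose a reduction with a solution and with as few centers as possible.
Its solution set is compact, since otherwise a limit would give a smaller one.
By persistence $E$ is open. Hence {\em $E$ is a union of chambers.} This
proves the last clause of (A).

\section{From solutions to webs}

We prove the first assertion of (A) by induction on $N$. The case $N=1$ is
trivial. If the graph is disconnected, each component solves its own equations
and we take the union of their webs. So assume it is connected, and follow the
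first strand by setting
\[
T=\{\tau\ge0:\ M(c-\tau k)\ne\emptyset\}.
\]
By hypothesis $0\in T$.

Suppose $T$ is unbounded. For a solution at $c-\tau k$ put
$d_{ij}=\tau r_{ij}/(1+\tau r_{ij})$, as one does at the attractor point
\cite{dp}. These distances are at most $1$, and they obey the triangle
inequality because $s/(1+s)$ is increasing and concave. Equation (\ref{den})
becomes $\sum_j\ka_{ij}/d_{ij}=c_i/\tau$. Thus $I$ is a scaling set. Merging
it leaves one center, which has the trivial web.

Otherwise let $\tau_*=\sup T$. There is a sequence of solutions at
$c-\tau_nk$, with $\tau_n\to\tau_*$, which has no subsequence converging in
$\Omega$. If there were not, $M(c-\tau_*k)$ would be nonempty and compact, and
persistence would give a point of $T$ beyond $\tau_*$. The limit of this
sequence has several groups or a nontrivial block. So each group, with its
blocks merged, has fewer than $N$ centers, and it has a solution at
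$c-\tau_*k$. By induction it has a reduction with a web there. Together these
form a reduction of $I$. Adding $\tau_*k$ to the sum of their webs gives a web
at $c$, as required.

When there are no scaling sets and $c$ is off the walls, each solution with
$N\ge2$ can in fact be deformed continuously until it breaks up. Let $X_0$ be
a connected component of
\[
X=\{(x,\tau)\in\Omega\times[0,\infty):\ \Phi(x)=c-\tau k\}.
\]
Since $X$ is semialgebraic, it has finitely many components and they are path
connected. Suppose $X_0$ were compact. Take its slice at the largest value of
$\tau$, and apply persistence to a neighborhood of that slice small enough to
miss the other components at nearby $\tau$. This gives points of $X_0$ with
larger $\tau$, a contradiction. So $X_0$ is not compact. But $\tau$ is bounded
on it and there are no nontrivial blocks. Hence {\em every solution is
connected, through solutions along the first strand, to solutions which
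separate into groups at a wall.}

\section{From webs to solutions}

For the converse we build a solution at each junction and carry it back along
the incoming strand.

\stmt{Gluing.}{Let $I=L\sqcup R$ with $\ka(L,R)\ne0$. If $L$ and $R$ have
regular solutions at $c^L$ and $c^R$, then $I$ has a solution at
$c^L+c^R+\sigma k$ for all small $\sigma>0$. As $\sigma\to0$ it separates, in
any prescribed direction, into the two given solutions.}

Let $e$ be a unit vector, and let $\xi$ range over pairs of configurations of
$L$ and $R$ near the given ones. Translate $L$ by $e/\rho$. For $i\in L$ and
$j\in R$ we then have
\[
\frac1{r_{ij}}=\frac{\rho}{|e+\rho(\xi_i-\xi_j)|},
\]
so $\Phi$ extends smoothly through $\rho=0$. At $\rho=0$ the derivatives in
$\xi$ span $V_L\oplus V_R$. The derivative in $\rho$ has sum $\ka(L,R)\ne0$
over $L$, so it supplies the remaining direction. The implicit function
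theorem solves $\Phi=c^L+c^R+\sigma k$ for small $\sigma$. Summing over $L$
gives $\rho+O(\rho^2)=\sigma$, so $\rho>0$ when $\sigma>0$. This proves the
statement.

Call $c$ {\em simple} if it is off the walls and no point of the line
$c+\R k$ lies on two walls. This excludes finitely many proper subspaces, and
it is preserved by merging.

\stmt{Outward flow.}{If $c$ is simple and there is a solution at $c-\tau_0k$
for some $\tau_0\ge0$, then some reduction has a solution at $c$. Only blocks
of limits are merged in this reduction.}

We use induction on $N$, the case $N=1$ being trivial. Let $\tau_*=\inf T$,
with $T$ as before. Consider any sequence of solutions at $c-\tau_nk$ with
$\tau_n\ge\tau_*$ and $\tau_n\to\tau_*$. Its limit has at most two groups,
since $c$ is simple. Suppose it has two, $L$ and $R$, at distance
$\ell_n\to\infty$. Then $c(L)=\tau_*\ka(L,R)$, and $\ka(L,R)\ne0$ because $c$
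is off the walls. Summing (\ref{den}) over $L$ and dividing by $\ka(L,R)$
gives
\be\label{sep}
\tau_*-\tau_n=\frac{1+o(1)}{\ell_n},
\ee
which contradicts $\tau_n\ge\tau_*$. So there is one group. If some such
sequence has a nontrivial block, a reduction with fewer centers has a solution
at $c-\tau_*k$, and the induction hypothesis applies. If none does, then
$M(c-\tau_*k)$ is nonempty and compact, and persistence forces $\tau_*=0$.
This proves the statement.

Equation (\ref{sep}) holds for any sequence which separates at a wall crossed
by the line. It is the inverse distance law of \cite{an}, for decay products
with any internal structure.

We can now prove the second assertion of (A), again by induction on $N$. Take
a web at a generic $c$, with first junction $I=L\sqcup R$. Then
\be\label{junc}
c-\tau_Ik=c^L+c^R,\qquad \tau_I=c(L)/\ka(L,R)>0,
\ee
and $L$ and $R$ have webs at $c^L$ and $c^R$. We may move $c$ slightly, since
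the web persists and $E$ is a union of chambers. The map $c\mapsto(c^L,c^R)$
is linear and onto $V_L\oplus V_R$. So we can arrange that $c$ is simple, that
$c^L$ and $c^R$ are generic, and that all solutions there of all reductions of
$L$ and $R$ are regular. By induction some reductions of $L$ and of $R$ have
solutions. Gluing them gives a solution of a reduction of $I$ at
$c-(\tau_I-\sigma)k$. Outward flow then gives a reduction with a solution at
$c$. This completes the proof of (A).

\section{Scaling sets}

To prove (B) we must undo the merging. Fix the graph, and consider the
finitely many systems obtained by taking a subset of $I$ and merging disjoint
connected sets in it. For almost all $\ka$, each of them has these properties:
\begin{itemize}
\item[(i)] two merged centers are joined whenever some of their members are;
\item[(ii)] if the system is connected, then $-k$ lies on no wall;
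\item[(iii)] if the system is connected, all its solutions at $0$ and at $-k$
are regular.
\end{itemize}
The first two say that certain nonzero linear functions of $\ka$ do not
vanish. For the third, note that varying $\ka_{ij}$ moves both $\Phi$ and
$\Phi+k$ by a nonzero multiple of the difference of the $i$th and $j$th basis
vectors. On a connected graph these differences span $V$. So both maps are
submersions in $(\ka,x)$, and the parametric form of Sard's theorem gives
(iii). The excluded set of $\ka$ is semialgebraic and of measure zero, so
integer pairings outside some algebraic hypersurface qualify. We assume
(i)--(iii) in this section.

Call a reduction {\em regular} if each set merged in it has a regular solution
at $0$.

\stmt{Reopening.}{If a regular reduction has a regular solution at $c$, then
so does the original system. Merging the blocks of a limit is a regular
reduction.}

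For the first claim it is enough to undo the merging of one set $B$. Let $y$
be a configuration of the merged system and $\xi$ a configuration of $B$. Put
$x_i=y_B+\ep\xi_i$ for $i\in B$, and $x_i=y_i$ otherwise. Split the equations
(\ref{den}) into two lists. The first consists of the equations outside $B$
and the sum of those in $B$. The second consists of the equations in $B$, with
their mean subtracted, multiplied by $\ep$. By (i) both lists extend smoothly
to $\ep=0$. There the first becomes the merged equations for $y$, and the
second says that $\xi$ is a solution for $B$ at $0$. Both have regular
solutions. The implicit function theorem gives a regular solution for small
$\ep>0$.

For the second claim use induction on the size of the block $B$. Rescaled to
unit diameter, its centers form a sequence of solutions for $B$ at points
tending to $0$. The limit of this sequence has one group, and its blocks are
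smaller than $B$. Merging them is a regular reduction by induction. The merged
system is connected by (i) and has a solution at $0$, which is regular by
(iii). By the first claim $B$ has a regular solution at $0$. This proves the
statement.

Suppose now that there is a solution at $c$. Section 3 produced a reduction
with a web, and we must show that each of its centers comes from a self-bound
set $B\subset I$. There are two cases. If $B$ was formed by merging blocks
only, it has a regular reduction to one center. Otherwise the last step was
the case of unbounded $T$, applied to a connected regular reduction of $B$.
Multiplying the positions by $\tau$ in that step gives solutions at points
tending to $-k^B$. By (ii) their limit has one group, so a further regular
reduction has a solution at $-k^B$, and it is regular by (iii). In both cases
reopening gives a solution for $B$ at $-k^B$.

Conversely, take a partition into self-bound sets and a web for the merged
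system. We show by induction on $N$ that there is a solution, apart from a set
of $c$ of measure zero. If the partition has one part, $I$ has a regular
solution at $-k$. It then has one at $c/\tau-k$ for large $\tau$, and by
rescaling one at $c-\tau k$. If there are several parts, we may assume that
$c$ is generic for the merged system, so the web has a first junction
(\ref{junc}). For almost all $c$, induction and Sard's theorem give regular
solutions for $L$ and $R$, and we glue them. In either case there is a
solution at $c-\tau k$ for some $\tau\ge0$. For almost all $c$, outward flow
gives a regular reduction with a regular solution at $c$. Reopening it
completes the proof of (B).

\section{Angular momentum}

Statement (C) follows from a second identity like (\ref{key}). Write
$x_i=(u_i,z_i)$ with $u_i\in\R^2$, and let $f=2J_z$. Each component of $M(c)$
is invariant under rotations, so maximizing $2|J|$ on it is the same as
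maximizing $f$. For $K>0$ put
\[
F=f-\tfrac12K|\Phi-c|^2,\qquad \mu=K(\Phi-c).
\]
At each configuration define four displacements
$(\delta u^1,\delta u^2,\delta z)\in V\otimes\R^3$,
\[
Y_1=(-\mu,0,u^1),\qquad Y_2=(0,-\mu,u^2),
\]
\[
Y_3=(-u^1,-u^2,-\mu),\qquad Y_0=(-u^1,-u^2,2\mu).
\]
Let $\cL g=\sum_{a=1}^3d^2g(Y_a,Y_a)+dg(Y_0)$, where $d^2g$ is the ordinary
Hessian. We claim that
\be\label{key2}
\cL F=-K|\nabla F|^2 .
\ee

To check this at a given point, freeze $\mu$ at its value there and set
\[
H=f-\mu\cdot\Phi=\sum_{i<j}\ka_{ij}\,\frac{z_{ij}-\mu_{ij}}{r_{ij}},
\]
where $z_{ij}=z_i-z_j$ and so on. At that point $dF=dH$ and
$d^2F(Y,Y)=d^2H(Y,Y)-K|d\Phi(Y)|^2$. Direct differentiation gives, for
$a=1,2$,
\[
d\Phi_i(Y_a)=-\sum_j\ka_{ij}\frac{u^a_{ij}(z_{ij}-\mu_{ij})}{r_{ij}^3}
=\frac{\partial H}{\partial u^a_i},
\]
and likewise
\[
d\Phi_i(Y_3)=\sum_j\ka_{ij}\frac{|u_{ij}|^2+\mu_{ij}z_{ij}}{r_{ij}^3}
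=\frac{\partial H}{\partial z_i}.
\]
So $\sum_a|d\Phi(Y_a)|^2=|\nabla F|^2$, and it remains to show that $\cL H=0$.
Consider one pair, drop its indices, and let $s=|u|$. On functions of $s$ and
$z$,
\[
\cL=(\mu^2+s^2)\Delta-2s\,\partial_s+2\mu\,\partial_z ,
\]
with $\Delta$ the Laplacian of $\R^3$. Therefore
\[
r^3\,\cL\,\frac{z-\mu}{r}
=-2z(\mu^2+s^2)+2s^2(z-\mu)+2\mu(s^2+\mu z)=0,
\]
which proves (\ref{key2}).

Let $D\subset\Omega$ be compact, and suppose the maximum of $F$ over $D$ is
not attained on $\partial D$. Take $g=C|u|^2+|z|^2$ with $C>0$, for which
\[
\cL g=(4C+2)|\mu|^2+2|u|^2+4\mu\cdot z .
\]
For small $\ep>0$ the function $F+\ep g$ has an interior maximum. There
$\cL(F+\ep g)\le0$ and $\nabla F=-\ep\nabla g$, so (\ref{key2}) gives
$\cL g\le K\ep|\nabla g|^2$. Letting $\ep\to0$ along a subsequence, we find a
maximum point of $F$ with $\cL g\le0$. At this point $|\mu|\le|z|/C$ and
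$|u|^2\le2|z|^2/C$. Letting $C\to\infty$ gives a maximum point with $\mu=0$
and $u=0$. Thus {\em the maximum of $F$ over $D$ is attained either on the
boundary or at a collinear solution.}

Now suppose $D$ contains a solution at $c$ and $\partial D$ contains none.
Since $f$ is bounded, one large $K$ excludes the boundary case for all $c'$
near $c$. Let $m_D(c')$ be the maximum of $f$ over the solutions at $c'$ in
$D$. It equals the maximum of the corresponding $F$, and it is attained at a
collinear solution. Evaluating $F$ on the solutions at another nearby point
$c''$, and exchanging the two points, gives
\[
|m_D(c')-m_D(c'')|\le\tfrac12K|c'-c''|^2 .
\]
So $m_D$ is constant near $c$.

Assume from now on that there are no scaling sets. Off the walls $M(c)$ is
then compact, with finitely many components. Taking $D$ to be a small
neighborhood of one component proves the first part of (C). Let $m(c)$ be the
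maximum of $f$ on $M(c)$, or $-\infty$ if $M(c)$ is empty. Solutions at points
tending to $c$ accumulate only on $M(c)$, so $m$ is constant on chambers.

To compute $m$, take $c$ simple and let the line $c-\tau k$ cross a wall at
$\tau_*>0$, at the point $c^L+c^R$. For almost all $c$ the solutions for $L$
and $R$ there are regular. By (\ref{sep}), solutions can separate only as
$\tau$ tends to $\tau_*$ from below. So the solution set on the wall is
compact. Let $D$ be a compact neighborhood of it, empty if that set is empty.
Just above $\tau_*$ all solutions lie in $D$, and $m_D$ is constant across the
wall. Just below $\tau_*$, the solutions outside $D$ separate into solutions
for $L$ and $R$. The limit of $f$ on them is at most
$m(c^L)+m(c^R)+|\ka(L,R)|$, and gluing along the $z$ axis attains this value.
Hence the values $m_\mp$ of $m$ just below and just above $\tau_*$ obey
\[
m_-=\max\left\{m_+,\ m(c^L)+m(c^R)+|\ka(L,R)|\right\}.
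\]
For $N\ge2$ there are no solutions at large $\tau$: by Section 3 if the graph
is connected, and because $c$ is off the walls if it is not. So $m(c)$ is the
largest value of $m(c^L)+m(c^R)+|\ka(L,R)|$ over the walls crossed at
$\tau>0$, with $m=0$ for one center. Twice the right side of (\ref{jmax})
obeys the same recursion. This proves (\ref{jmax}) for almost all $c$, and
then for all generic $c$, where both sides are locally constant.

One consequence is that the localization formula of \cite{mps} sees every
component. That formula weights a collinear solution by $y^{2J_z}$ times the
sign of $\det A^3$ on $V$, up to overall conventions. Near a regular collinear
solution, $u$ is a coordinate on $M(c)$ and
$f={\rm const}+\frac12\sum_a u^a\cdot A^3u^a+\dots$. At a maximum $A^3$ is
therefore negative definite. So when all solutions are regular, the terms of
highest spin on each component have the same sign and cannot cancel.

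\section{A three center toy example}

The results can be checked by hand on the oriented loop $\ka_{12}=4$,
$\ka_{23}=2$, $\ka_{31}=1$, which has no scaling sets. Here
\[
k=(3,-2,-1),\quad k^{12}=(4,-4,0),\quad k^{23}=(0,2,-2),\quad
k^{13}=(-1,0,1).
\]
At $c=(4,-3,-1)$ there are two webs,
\[
c=k+\tfrac14k^{12}=\tfrac32k+\tfrac12k^{13},
\]
whose junction sums are $1+4$ and $2+1$. So solutions should exist, with
largest angular momentum $5/2$. Indeed (\ref{den}) gives
\[
r_{13}=\frac1s,\qquad r_{23}=\frac2{s+1},\qquad r_{12}=\frac4{s+4},
\qquad s>0,
\]
and the triangle inequalities reduce to $5s^2+7s\ge4$ and $s^2-9s\le4$. These
define one interval. At its lower end the centers are collinear in the order
$1,2,3$, and $2|J|=4+2-1=5$. There are two webs but one component, so (A)
cannot be strengthened to a one to one correspondence, in agreement with
\cite{adjm}.

At $c=(-1,3,-2)$ there is no web. The equations still allow positive
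distances, $r_{12}=4/s$, $r_{23}=2/(s+3)$ and $r_{13}=1/(s+1)$. But
$r_{12}>r_{23}+r_{13}$ for all $s>0$, so there is no solution.

If instead the three pairings around the loop are equal, then $k=0$ and there
is no web at generic $c$. Yet small, nearly equilateral triangles solve
(\ref{den}) for every $c$. So the merging in (A) and the self-bound ends in
(B) cannot be dropped.

It is instructive to compare the two pictures directly. Equation (\ref{web})
is equation (\ref{den}) with $1/r_{ij}$ replaced by $\sum_{S\ni i,j}\tau_S$,
the length of web which the two charges traverse together. A web is thus a
solution of Denef's equations with ultrametric distances. Such distances
cannot in general be realized in $\R^3$, as five equidistant points show. That
the two problems are nevertheless solvable at the same vacua comes from
(\ref{key}), which uses the three dimensions of space.

Our results concern classical solutions with given constituents. We have not
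addressed the other part of the conjecture of \cite{dm}, that only finitely
many decompositions of a given total charge support a web. Nor have we treated
vacua far from alignment. There (A)--(C) remain true as statements about
(\ref{den}) and (\ref{web}), but the regularity of the fields and of the
strands has to be checked separately.

\end{document}
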